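# Width-2 branching programs efficiently approximate formulas if and only if the characteristic is not 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Ikenmeyer and Zuiddam proved that $\overline{\mathrm{VP}_2}=\overline{\mathrm{VP}_e}$ in characteristic different from 2, and asked what happens in characteristic 2. We show that the equality fails over every field of characteristic 2. An explicit read-once formula of size $O(n)$ has border width-2 complexity $2^{\Theta(n)}$, and the generalized Fibonacci polynomial cannot approximate $y+x_1x_2$ at any length. In every other characteristic we strengthen their theorem: a formula of size $s$ is approximated by a generalized Fibonacci polynomial of length $O(s^{1.95})$.

## 1. Introduction

### Definitions

Let $\mathbb F$ be a field. We write $O(\varepsilon^j)$ for a polynomial, or a matrix of polynomials, with all coefficients in $\varepsilon^j\mathbb F[\varepsilon]$. A *program of length* $m\ge1$ is a product $P=M_1\cdots M_m$ of $2\times2$ matrices whose entries are affine linear forms. Put
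$$Q(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix}.$$

For a polynomial $f$ over $\mathbb F$, we consider programs over $\mathbb F(\varepsilon)$ and define three measures.

- $\underline L_2(f)$ is the least length of a program with $P_{11}=f+O(\varepsilon)$. This is the border complexity for width-2 algebraic branching programs (ABPs).
- $\underline L_{\rm Fib}(f)$ is the same minimum when every $M_i$ has the form $Q(\ell_i)$. Then $P_{11}$ is the generalized Fibonacci polynomial, or continuant, of the $\ell_i$.
- $\underline L_{\rm tr}(f)$ is the least length of a program with $\operatorname{tr}P=f+O(\varepsilon)$.

Replacing the second row of $M_1$ by zero turns $P_{11}$ into a trace. Hence
$$\underline L_{\rm tr}(f)\le\underline L_2(f)\le\underline L_{\rm Fib}(f).$$

Formulas have fan-in two, and their *size* is the number of leaves. The *border formula size* of $f$ is the least size of a formula over $\mathbb F(\varepsilon)$ computing some $f+O(\varepsilon)$. The classes $\overline{\mathrm{VP}_2}$ and $\overline{\mathrm{VP}_e}$ consist of the families for which $\underline L_2$, respectively border formula size, is polynomially bounded. Over every field, $\overline{\mathrm{VP}_2}\subseteq\overline{\mathrm{VP}_e}$ [BIZ].

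### Previous results

Ben-Or and Cleve [BC] simulate formulas of depth $\Delta$ by width-3 ABPs of length $O(4^\Delta)$. This is quadratic in the size for perfectly balanced formulas. Cleve [Cl] obtains length $O(s^{1+\eta})$ for balanced formulas of size $s$, with a width that depends on $\eta$. Allender and Wang [AW] show that some polynomials have no exact width-2 ABP.

**Characteristic not 2.** Bringmann, Ikenmeyer and Zuiddam [BIZ, §3] prove $\overline{\mathrm{VP}_2}=\overline{\mathrm{VP}_e}$. Their bound is $\underline L_{\rm Fib}(f)\le45\cdot9^\Delta$ for formulas of depth $\Delta$, and it is still the bound used in recent work [Fe]. Their recursion grows like $8^\Delta$, so it is cubic in the size even for perfectly balanced formulas.

**Characteristic 2.** This case is left open in [BIZ]. Dutta, Ikenmeyer, Komarath, Mittal, Nanoti and Thakkar [DIK+] prove that $\underline L_2$ is always finite. If $f$ has $s$ monomials, each with at most $t$ variables of odd exponent, they show $\underline L_2(f)=O(s(\deg f+2^t))$. See also the survey [DL, §4.6]. To my knowledge, whether $\overline{\mathrm{VP}_2}=\overline{\mathrm{VP}_e}$ in characteristic 2 has remained open.

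### New results

Let
$$h_n=y+\prod_{i=1}^n\bigl(1+u_{i1}u_{i2}u_{i3}u_{i4}u_{i5}\bigr).$$

**Theorem 1.** Over every field of characteristic 2:

(a) $\;2^{\lfloor n/2^{32}\rfloor-13}\le\underline L_{\rm tr}(h_n)\le\underline L_2(h_n)=O(n^22^n)$.

(b) $\;\underline L_{\rm Fib}(y+x_1x_2)=\infty$.

These lower bounds allow arbitrary affine labels and arbitrary degree in $\varepsilon$. The constant $2^{32}$ is not optimized.

**Theorem 2.** If $\operatorname{char}\mathbb F\ne2$ and $f$ has border formula size $s$, then
$$\underline L_{\rm Fib}(f)\le3s^{1.95}+3.$$

The formula need not be balanced. Theorem 2 concerns length only; unlike [BIZ], we do not track the degree in $\varepsilon$.

The next theorem describes efficient simulations that remain possible in characteristic 2.

**Theorem 3.**

(a) Over every field, if $f$ is a sum of $s$ products of $d\ge1$ affine forms, then $\underline L_2(f)\le2sd(d+1)$.

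(b) In characteristic 2, if $f$ has a formula of depth at most $\Delta$, then $\underline L_{\rm Fib}(f^{2^\Delta})\le4^{\Delta+1}$.

Part (a) replaces the exponential factor in [DIK+] by a polynomial one. It also extends their result from sparse polynomials to depth-3 circuits.

**Corollary 4.** For a field $\mathbb F$, the following are equivalent:

1. $\operatorname{char}\mathbb F\ne2$.
2. $\overline{\mathrm{VP}_2}=\overline{\mathrm{VP}_e}$.
3. $\overline{\mathrm{VP}_2}$ is closed under addition.
4. $\underline L_{\rm Fib}(f)$ is finite for every $f$.

*Proof.* By [BIZ], or by Theorem 2, statement 1 implies the others. In characteristic 2, statement 2 fails by Theorem 1(a), and statement 4 fails by Theorem 1(b). Finally,
$$1+u_1\cdots u_5=(1,1)\operatorname{diag}(u_1,1)\cdots\operatorname{diag}(u_5,1)\,(1,1)^{\mathsf T}.$$
Concatenating these expressions gives an exact width-2 ABP of length $O(n)$ for $h_n-y$. So statement 3 fails as well. ∎

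**Corollary 5.** In characteristic 2, both $\underline L_2$ and $\underline L_{\rm tr}$ are $2^{\Theta(n)}$ for the $n\times n$ determinant. The same holds for the $(1,1)$ entry of a product of $n$ generic $3\times3$ matrices.

*Proof.* By [Va], $h_n$ is a projection of a determinant of size $O(n)$. Adding a third track for $y$ to the ABP above gives a width-3 ABP of length $O(n)$ for $h_n$. The lower bounds therefore follow from Theorem 1(a).

For the upper bounds, apply Theorem 3(a). In characteristic 2 the determinant equals the permanent, which Ryser's formula writes as a sum of $2^n$ products of $n$ linear forms. The matrix product entry has at most $3^n$ monomials. ∎

### Ideas and credit

The lower bound works modulo the squares of all variables. In characteristic 2, the product of the two entries in a row of a program then becomes a short sum of products of quadratics. At a zero of the computed polynomial, the unwanted second entry can be eliminated. A rank argument finishes the proof.

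The rank measure is a partial derivative measure [NW]. We use two variable sets of very different sizes, as in the skewed partial derivatives of [KNS]. Logarithmic derivatives are a standard tool for product gates; see [DDS]. Orzel [Or] found a related weakness of products of affine forms in positive characteristic.

Theorem 2 combines a new multiplication gadget with Brent's way of splitting a formula [Br]. Theorem 3(a) combines triangular matrices as in [SSS] with interpolation and factors $1+\varepsilon\ell$ as in [Ku]. Multiplication by squares, used for Theorem 3(b), also appears in [DIK+].

## 2. Lower bounds in characteristic 2

Let $K$ be a field of characteristic 2. Take variables $y$, $x=(x_1,\dots,x_r)$ and $z=(z_1,\dots,z_N)$, and put
$$R=K[y,x,z]\big/(y^2,\;x_1^2,\dots,x_r^2,\;z_1^2,\dots,z_N^2).$$
The multilinear monomials form a basis of $R$. Let $R_{\le j}$ be the span of those of degree at most $j$. Write $h(0)$ for the constant term of $h$.

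We use two consequences of the characteristic.

- For every $h\in R$, we have $h^2=h(0)^2$. In particular, if $h(0)\neq0$, then $h^{-1}=h/h(0)^2$.
- Each partial derivative is a well-defined derivation of $R$, because $\partial(v^2h)=v^2\partial h$ for every variable $v$.

Fix $k\ge1$. For $h\in R$, form the matrix with rows indexed by the $k$-element sets $S\subseteq[r]$ and columns indexed by all sets $T\subseteq[N]$. Its $(S,T)$ entry is the coefficient of $x^Sz^T$ in $h$, where $x^S=\prod_{i\in S}x_i$ and $z^T=\prod_{j\in T}z_j$. Let $\mu(h)$ be the rank of this matrix. For a polynomial, $\mu$ refers to its image in $R$.

The measure $\mu$ is subadditive and is unchanged by field extension. It ignores constants and monomials containing $y$. Row $S$ is the coefficient vector of $(\partial_Sh)|_{x=y=0}$, where $\partial_S=\prod_{i\in S}\partial_{x_i}$. Put
$$\beta=\sum_{j=0}^{3k+3}\binom Nj.$$

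A *quadratic product* is a product of any finite number of polynomials of degree at most 2.

### 2.1 Quadratic products have small rank

**Lemma 6.** Every quadratic product $\pi$ satisfies $\mu(\partial_y\pi)\le\beta$.

*Proof.* Write $\pi=\prod_i p_i$ with $\deg p_i\le2$. Suppose first that all $p_i(0)\ne0$. For any first-order partial derivative $\partial$, we have in $R$
$$\partial\pi=\pi\sum_i p_i^{-1}\partial p_i=\pi\sum_i\frac{p_i\,\partial p_i}{p_i(0)^2}\in\pi R_{\le3}.$$
The product rule gives $\partial(\pi R_{\le j})\subseteq\pi R_{\le j+3}$. Thus $\partial_S\partial_y\pi\in\pi R_{\le3k+3}$ whenever $|S|=k$. Setting $x=y=0$, we see that every row lies in the span of the $\beta$ elements
$$\pi|_{x=y=0}\cdot z^T,\qquad|T|\le3k+3.$$

In general, apply this argument to $\prod_i(p_i+\tau)$ over $K(\tau)$, where $\tau$ is a new indeterminate. All minors of order $\beta+1$ are polynomials in $\tau$ and vanish identically. Now set $\tau=0$. ∎

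### 2.2 An invariant of width-2 programs

**Lemma 7.** Let $P=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be a program of length $m$ over $K$. In $R$, each of $ab$ and $bd$ is a sum of $m$ quadratic products.

*Proof.* Let $M=(\ell_{ij})$ have affine entries, and let $(u',v')=(u,v)M$. In $R$,
$$
\begin{aligned}
u'v'&=(u\ell_{11}+v\ell_{21})(u\ell_{12}+v\ell_{22})\\
&=(\ell_{11}\ell_{22}+\ell_{12}\ell_{21})\,uv+\bigl(u(0)^2\ell_{11}\ell_{12}+v(0)^2\ell_{21}\ell_{22}\bigr).
\end{aligned}\tag{1}
$$
So one step multiplies $uv$ by a polynomial of degree at most 2 and adds another such polynomial. Start with $(u,v)=(1,0)$, for which $uv=0$. After $m$ steps we reach $(a,b)$, which proves the claim for $ab$. For $bd$, start with $(0,1)$ and use $P^{\mathsf T}=M_m^{\mathsf T}\cdots M_1^{\mathsf T}$. ∎

The following identity removes the extra factor $b$. If $F(0)=0$ and $C=Fb$, then in $R$
$$C\,\partial_yC=b^2F\,\partial_yF+F^2b\,\partial_yb=b(0)^2\,F\,\partial_yF.\tag{2}$$

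**Proposition 8.** Let $F$ be the trace of a program of length $m$ over $K$, and suppose $F(0)=0$. Then
$$\mu(F\,\partial_yF)\le4m^2\beta.$$

*Proof.* We may assume that $K$ is algebraically closed. Use the notation of Lemma 7, so that $F=a+d$.

*The case $b(0)\ne0$.* By Lemma 7, in $R$ we have
$$C:=Fb=ab+bd=\sum_{j=1}^{2m}\pi_j$$
for quadratic products $\pi_j$. Let a superscript $0$ denote the substitution $y=0$. By (2),
$$b(0)^2F\,\partial_yF=C\,\partial_yC\equiv C^0\,\partial_yC=\sum_{i,j=1}^{2m}\partial_y(\pi_i^0\pi_j)\pmod y.$$
Each $\pi_i^0\pi_j$ is a quadratic product. Lemma 6 and subadditivity give the bound.

*The general case.* Fix the homogeneous linear parts of the matrices $M_i$. Let their constant parts $A_i$ vary over the hypersurface
$$Z=\{(A_1,\dots,A_m):\operatorname{tr}(A_1\cdots A_m)=0\}\subseteq K^{4m}.$$
Its equation is exactly the condition $F(0)=0$.

We check that $Z$ is irreducible. Its equation is homogeneous of degree one in each block of variables $A_i$, so its factors are homogeneous in each block. A nontrivial factorization would therefore divide the blocks into two nonempty groups, one for each factor. Keep one block from each group, say $A_i$ and $A_j$, and set all other blocks to the identity. Then $\operatorname{tr}(A_iA_j)$ would be a linear form in $A_i$ times a linear form in $A_j$. This is impossible, since it is a bilinear form of rank 4.

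The condition $b(0)=(A_1\cdots A_m)_{12}\ne0$ defines an open subset of $Z$. This subset contains the point with $A_1=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and all other $A_i=I$, so it is dense.

Every minor of order $4m^2\beta+1$ of the matrix of $F\,\partial_yF$ is a polynomial in the entries of the $A_i$. By the first case it vanishes on this dense subset. Hence it vanishes on all of $Z$. ∎

### 2.3 Passing to the limit

Now let $\operatorname{char}\mathbb F=2$ and $K=\mathbb F((\varepsilon))\supseteq\mathbb F(\varepsilon)$.

**Lemma 9.** Let $g\in\mathbb F[x,z]$ and $F=y+g+O(\varepsilon)$. There is $\eta\in\mathbb F[[\varepsilon]]$ such that $\widetilde F=F(y+\eta,x,z)$ satisfies
$$\widetilde F(0)=0,\qquad\widetilde F\,\partial_y\widetilde F\equiv y+g-g(0)\pmod\varepsilon.$$

*Proof.* Modulo $\varepsilon$, the univariate polynomial $F(y,0,0)$ equals $y+g(0)$, which has the simple root $-g(0)$. Hensel's lemma lifts this to a root $\eta\in\mathbb F[[\varepsilon]]$ of $F(y,0,0)$. Then $\widetilde F(0)=0$. Moreover, $\widetilde F$ has coefficients in $\mathbb F[[\varepsilon]]$ and reduces to $y+g-g(0)$. Its $y$-derivative therefore reduces to 1. ∎

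The shift $y\mapsto y+\eta$ preserves the length of a program over $K$. It also sends matrices of the form $Q(\ell)$ to matrices of that form.

**Proposition 10.** Let $g\in\mathbb F[x,z]$. If $\underline L_{\rm tr}(y+g)\le m$, then $\mu(g)\le4m^2\beta$.

*Proof.* Apply Lemma 9 to the trace of an approximating program. Proposition 8 gives $\mu(\widetilde F\,\partial_y\widetilde F)\le4m^2\beta$. The matrix of $\widetilde F\,\partial_y\widetilde F$ has entries in $\mathbb F[[\varepsilon]]$, and modulo $\varepsilon$ it is the matrix of $g$. Reduction modulo $\varepsilon$ cannot increase rank. ∎

### 2.4 Proof of Theorem 1

**Part (a).** Put $q=2^8$ and $k=\lfloor n/q^4\rfloor$. The lower bound is trivial if $k=0$, so assume $k\ge1$. Use the variables
$$x_{i,\mathbf a}\quad(i\in[k],\ \mathbf a\in[q]^4),\qquad z_{i,j,t}\quad(i\in[k],\ j\in[4],\ t\in[q]).$$
Thus $N=4kq$. Define
$$Z_{i,\mathbf a}=\prod_{j=1}^4z_{i,j,a_j},\qquad g=\prod_{i\in[k]}\ \prod_{\mathbf a\in[q]^4}\bigl(1+x_{i,\mathbf a}Z_{i,\mathbf a}\bigr).$$
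The product $g$ has $kq^4\le n$ factors. So $y+g$ is obtained from $h_n$ by substituting variables and zeros for the $u_{ij}$. Consequently,
$$\underline L_{\rm tr}(y+g)\le m:=\underline L_{\rm tr}(h_n).$$

For any $\mathbf a_1,\dots,\mathbf a_k\in[q]^4$, the coefficient of $\prod_i x_{i,\mathbf a_i}$ in $g$ is $\prod_iZ_{i,\mathbf a_i}$. These are $q^{4k}$ distinct multilinear monomials in $z$. Hence $\mu(g)\ge q^{4k}$.

On the other hand, since $e^4<64$,
$$\beta\le q^{3k+3}\sum_{j=0}^N\binom Njq^{-j}=q^{3k+3}(1+1/q)^{4kq}\le q^{3k+3}\,64^k.$$
Proposition 10 gives
$$4m^2\ge q^{k-3}\,64^{-k}=2^{2k-24},$$
so $m\ge2^{k-13}$.

For the upper bound, $h_n$ is a sum of $2^n+1$ monomials of degree at most $5n$. Apply Theorem 3(a), which is proved in Section 3.

**Part (b).** Suppose $P=Q(\ell_1)\cdots Q(\ell_m)$ has $P_{11}=y+x_1x_2+O(\varepsilon)$. Apply the shift of Lemma 9, and let $(F,b)$ be the first row of the shifted program. Then $F(0)=0$, and the coefficient of $x_1x_2$ in $F\,\partial_yF$ is congruent to 1 modulo $\varepsilon$. The program has determinant 1, so $F(0)=0$ forces $b(0)\ne0$.

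For $M=Q(\ell)$, equation (1) reads $u'v'=uv+u(0)^2\ell$. By induction, $C=Fb$ lies in $R_{\le1}$. Thus $\partial_yC$ is a constant, and (2) gives $F\,\partial_yF\in R_{\le1}$. This contradicts the nonzero coefficient of $x_1x_2$. ∎

## 3. Depth-3 circuits over every field

*Proof of Theorem 3(a).* Write $f=\sum_{i=1}^s\prod_{j=1}^d\ell_{ij}$, and put
$$p_i(\tau)=\prod_{j=1}^d(1+\tau\ell_{ij}).$$
The coefficient of $\tau^d$ in $p_i$ is $\prod_j\ell_{ij}$. Interpolation at the distinct points $\varepsilon,\varepsilon^2,\dots,\varepsilon^{d+1}$ gives scalars $c_t\in\mathbb F(\varepsilon)$ with
$$f=\sum_{i=1}^s\sum_{t=1}^{d+1}c_t\,p_i(\varepsilon^t).$$

For $p=p_i(\varepsilon^t)$ and $c=c_t$, we have
$$\begin{pmatrix}p&0\\0&1\end{pmatrix}\begin{pmatrix}1&c\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&p\end{pmatrix}=p\begin{pmatrix}1&cp\\0&1\end{pmatrix}.$$
The left side is a program of length $2d$, once the constant matrix is absorbed into a neighbouring factor. The product of all $s(d+1)$ of these programs is
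$$\Bigl(\prod_{i,t}p_i(\varepsilon^t)\Bigr)\begin{pmatrix}1&f\\0&1\end{pmatrix}=\begin{pmatrix}1&f\\0&1\end{pmatrix}+O(\varepsilon).$$
Swapping the columns of the last factor moves $f+O(\varepsilon)$ to position $(1,1)$. ∎

**Remark.** Together, Theorems 1(a) and 3(a) show that depth-3 circuits (sums of products of affine forms) for $h_n$ have size $2^{\Omega(n)}$ over every field of characteristic 2, including infinite fields. Compare the exponential bounds over fixed finite fields in [GK] and the superpolynomial bounds over all fields in [Fo].

## 4. A subquadratic simulation

### 4.1 Words

In this subsection $\mathbb F$ is arbitrary. Put
$$U(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad V(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
A *word* is a possibly empty product of matrices $U(\ell)$ and $V(\ell)$, where the $\ell$ are affine forms over $\mathbb F[\varepsilon,\varepsilon^{-1}]$.

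For a polynomial $f$ over $\mathbb F$, let $w(f)$ be the least length of a word equal to $U(f)+O(\varepsilon)$. Put $w(f)=\infty$ if there is none. Then $w(0)=0$, and $w(\ell)\le1$ for affine $\ell$. Concatenation gives $w(f+g)\le w(f)+w(g)$.

We also have
$$\underline L_{\rm Fib}(f)\le w(f)+3.\tag{3}$$
To see this, merge adjacent factors of the same type. Add at most two identity factors so that the word alternates, begins with a $U$, and ends with a $V$. Rewrite it using $U(a)V(b)=Q(a)Q(b)$. Finally, multiply on the right by $Q(0)$ to swap the columns.

**Lemma 11.** Suppose that
$$X_1(\lambda_1f_1)\cdots X_r(\lambda_rf_r)=U(f)+O(\varepsilon).$$
Here each $X_i$ is $U$ or $V$, each $f_i$ is a polynomial over $\mathbb F$, and each $\lambda_i$ is a nonzero constant times an integer power of $\varepsilon$. Then $w(f)\le\sum_iw(f_i)$.

*Proof.* We may assume that all $w(f_i)$ are finite. Take a shortest word for $f_i$ and replace $\varepsilon$ by $\varepsilon^D$. Conjugate it by $\operatorname{diag}(\lambda_i,1)$. If $X_i=V$, then also conjugate it by $Q(0)$. Both conjugations send words to words of the same length.

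The resulting word equals $X_i(\lambda_if_i)+O(\varepsilon^{D-c})$, with $c$ independent of $D$. The finitely many matrices $X_i(\lambda_if_i)$ have poles of bounded order in $\varepsilon$. So for large $D$, the product of these words is $U(f)+O(\varepsilon)$. ∎

### 4.2 The multiplication gadget

Define a second cost by
$$w^*(f)=\min\Bigl\{\sum_{i=1}^r\bigl(w(g_i)+w(h_i)\bigr)\;:\;r\ge0,\ f=\sum_{i=1}^rg_ih_i\Bigr\},$$
where the $g_i,h_i$ range over arbitrary polynomials over $\mathbb F$. Directly from the definition, $w^*(0)=0$ and
$$w^*(\ell)\le2,\qquad w^*(f+g)\le w^*(f)+w^*(g),\qquad w^*(GH)\le w(G)+w(H).\tag{4}$$

**Lemma 12.** If $\operatorname{char}\mathbb F\ne2$, then $w(GH)\le2w^*(G)+2w(H)$.

*Proof.* Take a representation $G=\sum_{i=1}^rg_ih_i$ attaining $w^*(G)$. Put
$$P_i=U(\varepsilon^{-i-1}g_i)\,V(\varepsilon^{i+2}h_i),\qquad P=P_1\cdots P_r.$$
We claim that the first column $(a_i,c_i)^{\mathsf T}$ of $P_i\cdots P_r$ satisfies
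$$a_i=1+\varepsilon\sum_{j\ge i}g_jh_j+O(\varepsilon^2),\qquad c_i=O(\varepsilon^{i+2}).$$
This holds for the empty product, where $i=r+1$. The downward induction step is
$$
\begin{aligned}
c_i&=c_{i+1}+\varepsilon^{i+2}h_ia_{i+1}=\varepsilon^{i+2}h_i+O(\varepsilon^{i+3}),\\
a_i&=a_{i+1}+\varepsilon^{-i-1}g_ic_i=a_{i+1}+\varepsilon g_ih_i+O(\varepsilon^2).
\end{aligned}
$$
So the first column $(a,c)^{\mathsf T}$ of $P$ has $a=1+\varepsilon G+O(\varepsilon^2)$ and $c=O(\varepsilon^3)$.

Let $t=H/(2\varepsilon)$. Since $\det P=1$,
$$P\,U(t)\,P^{-1}=I+t\begin{pmatrix}-ac&a^2\\-c^2&ac\end{pmatrix}=U(ta^2)+O(\varepsilon^2).$$
Therefore
$$P\,U(t)\,P^{-1}\,U(-t)=U\bigl(t(a^2-1)\bigr)+O(\varepsilon)=U(GH)+O(\varepsilon).$$
Write $P^{-1}$ by reversing the factors of $P$ and negating their arguments. The left side then uses each $g_i$, each $h_i$ and $H$ exactly twice. Apply Lemma 11. ∎

### 4.3 Proof of Theorem 2

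Put $\gamma=1.95$ and $\kappa=0.69$. We prove by induction on $s$ that every $f$ with a formula of size $s$ satisfies
$$w(f)\le3s^\gamma,\qquad w^*(f)\le3\kappa s^\gamma.\tag{5}$$
For $s=1$ we have $w(f)\le1$ and $w^*(f)\le2<3\kappa$.

Let $s\ge2$. Choose a deepest node $\nu$ with more than $3s/4$ leaves in its subformula. This node is a gate. Let its children compute $g_1$ and $g_2$, with sizes $s_1\ge s_2$. Then
$$3s/8<s_1\le3s/4,\qquad u:=s-s_1-s_2<s/4.$$

If we replace the subformula at $\nu$ by a new variable $X$, the formula computes $AX+B$.

- $A$ is the product of the side subformulas at the multiplication gates above $\nu$. It is either the empty product or has a formula of size at most $u$.
- $B$ is obtained by setting $X=0$ and simplifying. It is either zero or has a formula of size at most $u$.

**Case 1: $\nu$ is a multiplication gate.** Then $f=B+g_1\cdot(Ag_2)$. The two factors have formulas of sizes at most $s_1$ and $s-s_1$. Name them $G$ and $H$ so that these size bounds are $ts$ and $(1-t)s$, respectively, with $t\in[1/2,3/4]$. Lemma 12, (4) and induction give
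$$\frac{w(f)}{3s^\gamma}\le4^{-\gamma}+2\kappa t^\gamma+2(1-t)^\gamma,\qquad\frac{w^*(f)}{3s^\gamma}\le\kappa4^{-\gamma}+t^\gamma+(1-t)^\gamma.$$

**Case 2: $\nu$ is an addition gate.** Then $f=(B+Ag_2)+g_1A$. Replacing $\nu$ by its second child gives a formula of size $s-s_1$ for $B+Ag_2$. Put $t=s_1/s\in[3/8,3/4]$.

If $A$ is the empty product, then (5) follows from induction, subadditivity and $t^\gamma+(1-t)^\gamma\le1$. Otherwise, apply Lemma 12 and (4) with $G=g_1$ and $H=A$. Induction gives
$$\frac{w(f)}{3s^\gamma}\le(1-t)^\gamma+2\kappa t^\gamma+2\cdot4^{-\gamma},\qquad\frac{w^*(f)}{3s^\gamma}\le\kappa(1-t)^\gamma+t^\gamma+4^{-\gamma}.$$

All four right-hand sides are convex in $t$, so it suffices to check the endpoints. We use
$$(1/4)^\gamma<0.067,\quad(3/8)^\gamma<0.15,\quad(1/2)^\gamma<0.26,\quad(5/8)^\gamma<0.41,\quad(3/4)^\gamma<0.571.$$

| Endpoint | Bound on $w(f)/(3s^\gamma)$ | Bound on $w^*(f)/(3s^\gamma)$ |
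|---|---|---|
| Case 1, $t=1/2$ | $0.95$ | $0.57$ |
| Case 2, $t=3/8$ | $0.76$ | $0.50$ |
| Either case, $t=3/4$ | $0.99$ | $0.685$ |

Each bound on $w(f)/(3s^\gamma)$ is below 1, and each bound on $w^*(f)/(3s^\gamma)$ is below $\kappa$. This proves (5). With (3), it proves the theorem for exact formulas over every field of characteristic different from 2.

Finally, suppose that $F=f+O(\delta)$ has a formula of size $s$ over $\mathbb F(\delta)$. Apply the result just proved over the field $\mathbb F(\delta)$. We obtain a continuant of length at most $3s^\gamma+3$, with labels over $\mathbb F(\delta)[\varepsilon,\varepsilon^{-1}]$, that equals $F+\varepsilon E$. Here $E$ is a polynomial over $\mathbb F(\delta)[\varepsilon]$.

Let $\rho(\delta)\neq0$ be a common denominator of the coefficients of $E$. After substituting $\varepsilon=\delta\rho(\delta)$, the labels are affine forms over $\mathbb F(\delta)$, and the continuant equals $f+O(\delta)$. ∎

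## 5. Frobenius powers in characteristic 2

*Proof of Theorem 3(b).* Over every field,
$$U(g/\varepsilon)\,V(-\varepsilon^2f)\,U(-g/\varepsilon)=\begin{pmatrix}1-\varepsilon fg&fg^2\\-\varepsilon^2f&1+\varepsilon fg\end{pmatrix}.$$
So Lemma 11 gives
$$w(fg^2)\le w(f)+2w(g).\tag{6}$$

Let $W_\Delta$ be the supremum of $w(f^{2^\Delta})$ over all $f$ with a formula of depth at most $\Delta$. Then $W_0\le1$.

For $\Delta\ge1$, write $f=gh$ or $f=g+h$, where $g$ and $h$ have depth at most $\Delta-1$. A single leaf can be written as $f+0$. Put $q=2^{\Delta-1}$. In characteristic 2, the two cases give
$$f^{2q}=1\cdot(g^q)^2(h^q)^2\qquad\text{and}\qquad f^{2q}=1\cdot(g^q+h^q)^2.$$
In both cases, (6) and subadditivity yield $W_\Delta\le4W_{\Delta-1}+1$. Hence $W_\Delta\le(4^{\Delta+1}-1)/3$, and (3) gives $\underline L_{\rm Fib}(f^{2^\Delta})\le4^{\Delta+1}$. ∎

A formula of size $s$ can be rebalanced to depth $O(\log s)$ [Br]. So in characteristic 2, every polynomial with a small formula has a Frobenius power, with polynomially bounded exponent, that a short continuant approximates. By Theorem 1, the polynomial itself can require exponential length even with general width-2 programs.
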